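\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\CC{\mathbb C}
\def\E{\mathbb E}\def\PP{\mathbb P}\def\QQ{\mathbb Q}
\def\M{{\sf M}}\def\A{{\sf A}}\def\B{{\sf B}}\def\C{{\sf C}}
\def\a{\alpha}\def\g{\gamma}\def\l{\lambda}\def\s{\sigma}
\def\e{\varepsilon}\def\ph{\varphi}\def\La{\Lambda}\def\D{\Delta}
\def\wt{\widetilde}\def\re{\operatorname{Re}}\def\dens{\operatorname{dens}}
\def\be{\begin{equation}}\def\ee{\end{equation}}

\begin{document}
\title[Cotangent determinants and critical chaos]{Cotangent determinants, critical chaos,\\ and a Szeg\H o limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and main results}

The matrices in this paper were invented for the sake of the Riemann hypothesis, so it is only fair to begin by saying that we will assume nothing, and prove nothing, about the zeros of $L$-functions. Lewis and Zagier~\cite{LZ} expressed the generalized Riemann hypothesis for an odd real character as a statement about the quotient of two determinants of cotangent sums. The Nyman--Beurling criterion, in the form due to B\'aez-Duarte~\cite{BD} and with Vasyunin's formula~\cite{Va} for the scalar products, does the same for $\zeta(s)$. We ask how large the determinants themselves are, and what the spectra of the matrices look like. Both questions turn out to have unconditional answers. These contain an iterated logarithm, whose source is critical multiplicative chaos.

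Here are the details. Fix a real primitive Dirichlet character $\chi$ of conductor $q\ge1$, with $L$-series $L(s)$. All constants may depend on~$\chi$. Set $S(y)=\sum_{0<k\le y}\chi(k)$ if $q>1$ and $S(y)=\lfloor y\rfloor-y$ if $q=1$, and define
\be\label{defM}
g_{m,n}=\int_0^\infty S(mt)\,S(nt)\,\frac{dt}{t^2}\,,\qquad \M_N=(g_{m,n})_{1\le m,n\le N}\,.
\ee
For odd $\chi$, the matrix $\C_N=(q/\pi)\M_N$ is the one in~\cite{LZ}, and its entries are finite sums of cotangents. For instance, if $q=4$ then $\det\C_2=4\sqrt2-4$. In that case let $\widehat\C_N$ be $\C_N$ bordered by the row and column $(1,\dots,N,4N/\pi)$. The criterion of~\cite{LZ} says that $L(s)$ has no zeros in $\re s>\frac12$ if and only if $R(N)=N\det\C_N/\det\widehat\C_N$ is unbounded. For $q=1$, the numbers $g_{m,n}/mn$ form the Gram matrix of B\'aez-Duarte's functions $\{1/mx\}$ in $L^2(0,\infty)$. We write
$$\La_N=\frac{\log N}{\sqrt{\log\log N}}\,.$$
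Our first main result is the following.

\begin{theorem}\label{T1}
There is a constant $\kappa=\kappa(\chi)$, with $0<\kappa<\infty$, such that
$$(\det\M_N)^{1/N}\;\sim\;\kappa\,\frac{\log N}{\sqrt{\log\log N}}\qquad(N\to\infty).$$
For $q=4$, both $(\det\C_N)^{1/N}$ and $(\det\widehat\C_N)^{1/N}$ are asymptotic to $(4\kappa/\pi)\La_N$.
\end{theorem}

In particular, the $N$th root of B\'aez-Duarte's Gram determinant is asymptotic to $\kappa e^2\La_N/N^2$. The second main result describes the whole spectrum on the same scale, as Szeg\H o's limit theorem does for Toeplitz matrices.

\begin{theorem}\label{T2}
Let $\nu_N$ be the probability measure giving mass $1/N$ to each eigenvalue of $\M_N/\La_N$. Then $\nu_N$ converges weakly to a probability measure $\nu$ on $(0,\infty)$. One has
$$\nu\bigl((x,\infty)\bigr)\asymp x^{-1/2},\qquad \nu\bigl((0,1/x)\bigr)\ll x^{-1/21}\qquad(x\ge1),$$
and $\log\kappa=\int\log\l\,d\nu(\l)$.
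\end{theorem}

\begin{corollary}
Let $d_j$ be the squared distance in $L^2((0,\infty),dt/t^2)$ from $S(jt)$ to the span of $S(t),\dots,S((j-1)t)$. Then $\sum_{j\le N}|\log(d_j/\La_N)|\ll N$.
\end{corollary}

To see where $\La_N$ comes from, think of $\M_N$ as a Toeplitz matrix in the variables $\log m$ and $\log n$, with symbol a multiple of $|L(\frac12+it)|^2/(\frac14+t^2)$. The bulk of the spectrum corresponds to $|t|\asymp N$, where $|L|^2$ has mean of order $\log N$. But a matrix of this size resolves the variable $t$ only to within about~1. What it sees is the integral of $|L|^2$ over a \emph{typical} unit interval, and this is smaller than the mean by a factor $\sqrt{\log\log N}$.

Earlier work has concentrated on the quotient of the two determinants, for which see \cite{BBLS,Bu,BCF}. The Gram matrix for $q=1$ has been studied numerically by Landreau and Richard~\cite{LR} and by Bellemare, Langlois and Ransford~\cite{BLR}, and through exact formulas by Ehm~\cite{Eh}. We know of no earlier determination of even the order of magnitude in Theorem~\ref{T1}.

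On the analytic side, the closest result is Harper's upper bound~\cite{H1} for the mean square of $\zeta$ on a typical unit interval. Saksman and Webb~\cite{SW} proved that normalized squares of random Euler products converge to critical chaos and predicted the same for~$\zeta$; see also Gorodetsky and Wong~\cite{GW}. We need a version of this for $L(s)$ itself, with uniform estimates for both tails, and we prove it in Section~\ref{S5}. The use of barriers to obtain the square-root normalization goes back to \cite{AS,DRSV}. The representation of barriers by short Dirichlet polynomials, and the separation of smooth from rough numbers, are ideas from \cite{ABR,H1,H2}.

\section{Properties of the matrices $\M_N$}\label{S2}

Put $Z(t)=|L(\frac12+it)|^2$, an even function. For $Y\in L^1(\R)$ and $x\in\CC^N$ define
$$\A(Y)=\Bigl(\sqrt{mn}\int Y(t)\,(m/n)^{it}\,dt\Bigr)_{m,n\le N},\qquad D_x(t)=\sum_{m\le N}x_m\sqrt m\,(N/m)^{it},$$
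so that $x^*\A(Y)x=\int Y|D_x|^2$. We have $\int_0^\infty S(y)y^{-s-1}dy=L(s)/s$ for $0<\re s<1$, and Plancherel's theorem gives
\be\label{mellin}
\M_N=\A\Bigl(\frac{Z(t)}{2\pi(\frac14+t^2)}\Bigr).
\ee
We start with two crude bounds.

\begin{proposition}\label{P1}
{\rm(i)} Every eigenvalue of $\M_N$ is $\gg(\log2N)^{-2}$.

{\rm(ii)} For $q=4$ one has $\pi/4\le R(N)\le2\pi N^2$.
\end{proposition}

\begin{proof}
(i) For $x\in\R^N$ let $u(y)=\sum_m mx_mS(y/m)$, so that $x^*\M_Nx=\int_0^\infty u^2\,dy/y^2$. The function $u$ is affine between consecutive integers, and its jump at $k$ is $J_k=\sum_{m|k}mx_m\chi(k/m)$. Hence $\sum J_k^2/k^2\ll x^*\M_Nx$. By M\"obius inversion, $x$ is the Dirichlet convolution of $J_k/k$ with $\mu(d)\chi(d)/d$. Therefore $\|x\|^2\le(\sum_{d\le N}1/d)^2\sum J_k^2/k^2$.

(ii) By \cite[Proposition 4]{LZ}, $\pi/(4R(N))$ is the squared distance in $L^2(0,1)$ from the function~1 to the span of the functions $S(m/Nx)$, $m\le N$. It is therefore at most~1. All of these functions vanish for $4N-1<1/x<4N+1$, so it is at least $1/(8N^2)$.
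\end{proof}

We will measure the size of a matrix by $\D(A)=\log\det(1+|A|)$, where $|A|=(A^*A)^{1/2}$. Clearly $\D(yA)\le\max(1,y)\D(A)$ for $y>0$. The inequality of Rotfel'd and Seiler--Simon (see~\cite{Th}) states that
\be\label{subadd}\D(A+B)\le\D(A)+\D(B)\ee
for arbitrary square matrices. Fix a smooth $\ph_0\ge0$ supported in $[-\frac34,\frac34]$ with $\sum_{j\in\Z}\ph_0(h-j)=1$, and put $\ph_k(h)=h^k\ph_0(h)$, so that $|\ph_k|\le(3/4)^k$. The next proposition shows that $\A(Y)$ is controlled by averages of $Y$ on the unit scale.

\begin{proposition}\label{P2}
For every $Y\in L^1(\R)$,
$$\D(\A(Y))\le2\sum_{k\ge0}(k+1)\int_\R\log\Bigl(1+N^2\Bigl|\int\ph_k(h)\,Y(t+h)\,dh\Bigr|\Bigr)dt\,.$$
\end{proposition}

\begin{proof}
For $\theta\in[0,1]$, split $Y$ by the partition of unity centered at the points $t\in\theta+\Z$. Expanding $(m/N)^{ih}$ and $(n/N)^{-ih}$ in powers of $h$ gives the absolutely convergent sum
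$$\A(Y)=\sum_{t\in\theta+\Z}\ \sum_{a,b\ge0}\Bigl(\int\ph_{a+b}(h)Y(t+h)\,dh\Bigr)v_{a,t}v_{b,t}^*\,,$$
where $v_{a,t}(m)=\sqrt m\,(m/N)^{it}(i\log(m/N))^a/a!$. The function $y\log^{2a}(N/y)/a!^2$ is unimodal and at most $N^2$ on $[1,N]$. Its integral over $[0,N]$ is $N^2(2a)!/(2^{2a+1}a!^2)\le N^2$. Hence $\|v_{a,t}\|^2\le2N^2$. Now apply~\eqref{subadd} to these matrices of rank one, and average over~$\theta$.
\end{proof}

\section{The connection with the mean square of $L(s)$ in short intervals}\label{S3}

In this section we deduce the main results from an analytic theorem, whose proof occupies Sections \ref{S4} and~\ref{S5}.

\subsection{The plan of the proof}
A \emph{test function} is a smooth real function $\ph$ supported in $[-1,1]$. We put
$$X_\ph(t)=\int\ph(h)\,Z(t+h)\,dh\,,$$
and we write $\dens(E)$ for the Lebesgue measure of $E\cap[T,2T]$ divided by~$T$.

\begin{theorem}\label{T3}
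Fix a non-zero test function $\ph\ge0$, and let $T$ be large.
\begin{itemize}
\item[(a)] For $\l\ge1$ one has $\dens\{X_\ph>\l\La_T\}\ll\l^{-3/4}$.
\item[(b)] For integers $1\le r\le4\log\log\log T$ one has $\dens\{X_{\ph(r\cdot)}<e^{-6r}\La_T\}\ll e^{-r/2}$.
\item[(c)] Given $M,\e>0$, there is a finite sum $\Pi(t)=\sum_\varrho c_\varrho\varrho^{it}$ over positive rationals $\varrho$, independent of $T$, such that $0\le\Pi\le M+1$ and, for all large $T$,
$$\frac1T\int_T^{2T}\bigl|\min(X_\ph(t)/\La_T,M)-\Pi(t)\bigr|\,dt\le\e\,.$$
\end{itemize}
\end{theorem}

Let $F_N(y)=N^{-1}\D(y\M_N/\La_N)=\int\log(1+y\l)\,d\nu_N(\l)$. Parts (a) and (c) give the first of the following propositions, and part (b) gives the second.

\begin{proposition}\label{P3}
The limit of $F_N(y)$ as $N\to\infty$ exists for every $y>0$. Moreover $F_N(y)\ll\sqrt y$ uniformly for $0<y\le1$.
\end{proposition}

\begin{proposition}\label{P4}
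{\rm(i)} For integers $1\le r\le4\log\log\log N$ one has $\nu_N([0,e^{-7r}))\ll e^{-r/3}$.

{\rm(ii)} There is $c>0$ such that $\liminf_N\nu_N([cH^2,\infty))\ge c/H$ for every $H\ge1$.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2} and the corollary]
Proposition~\ref{P3} gives $\nu_N((x,\infty))\ll x^{-1/2}$. So the $\nu_N$ are tight and $\log(1+\l)$ is uniformly integrable. Every limit point $\nu$ then satisfies $\int\log(1+y\l)\,d\nu=\lim F_N(y)$. Differentiating in $y$ determines the Stieltjes transform of $\nu$, so $\nu_N$ converges. Proposition~\ref{P4} gives the remaining tail estimates for~$\nu$.

To control $\log\l$ near zero, use Proposition~\ref{P4}(i) for all $r$ up to $r_1=\lfloor4\log\log\log N\rfloor$. The eigenvalues of $\M_N/\La_N$ below $e^{-7r_1}$ form a proportion $O((\log\log N)^{-4/3})$. By Proposition~\ref{P1}(i), each of them has $|\log\l|\ll\log\log N$. Thus for fixed $r$,
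$$\int_{\l<e^{-7r}}|\log\l|\,d\nu_N\ll re^{-r/3}+(\log\log N)^{-1/3}.$$
Hence $\int\log\l\,d\nu_N\to\int\log\l\,d\nu$, and the limit is finite. This proves the formula for $\det\M_N$. The one for $\det\widehat\C_N$ follows from Proposition~\ref{P1}(ii).

Finally, the $d_j$ are the successive quotients of the leading minors of $\M_N$. The corresponding quotients for $\M_N+\La_N1$ are at least $\max(d_j,\La_N)$. Therefore $\sum\log^+(d_j/\La_N)\le NF_N(1)\ll N$, while $\sum\log(d_j/\La_N)=O(N)$ by Theorem~\ref{T1}.
\end{proof}

\subsection{Proof of Proposition~\ref{P3}}
Put $\wt Z=Z/\La_N$ and $z=X_\ph/\La_N$, where $\ph\ge0$ is an even test function equal to 1 on $[-\frac78,\frac78]$. By Theorem~\ref{T3}(a),
$$\int_{|t|\le T}z^{2/3}\ll T\quad(1\le T\le N),\qquad\int_{T\le|t|\le2T}z^{2/3}\ll T(T/N)^{1/10}\quad(T\ge N).$$
By H\"older's inequality the first bound also holds for $z^{1/3}$. From \eqref{mellin} and Proposition~\ref{P2},
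\be\label{basic}
NF_N(y)\ll\int\min_{\beta\in\{1/3,\,2/3\}}\Bigl(\frac{yN^2z(t)}{1+t^2}\Bigr)^\beta dt\,.
\ee
Take $\beta=\frac23$ if $1+|t|>N\sqrt y$ and $\beta=\frac13$ otherwise. This gives $F_N(y)\ll\sqrt y$ for $y\le1$.

For the convergence we simplify the symbol in two steps. First choose a smooth even function $w$ supported in $\delta/2\le|x|\le2/\delta$, with $0\le w(x)\le1/(2\pi x^2)$ and with equality on the right for $\delta\le|x|\le1/\delta$. Write $\A_w(Y)=\A(N^{-2}w(t/N)Y(t))$. The estimate leading to \eqref{basic}, applied to the difference of the symbols, gives
\be\label{cut}
\D\bigl(\M_N/\La_N-\A_w(\wt Z)\bigr)\ll\delta^{1/5}N+o(N).
\ee
Indeed, the ranges $|t|\le\delta N$ and $|t|\ge N/\delta$ contribute $O(\delta^{1/3}N)$ and $O(\delta^{7/30}N)$, and in between the two weights differ by $O_\delta(N^{-4})$.

Next let $\psi\ge0$ be an even test function of integral 1, supported in $[-\eta,\eta]$ and of size $O(1/\eta)$, where $\eta\le\frac18$. Put $Z_\eta=\wt Z*\psi$. Let $\Pi$ be given by Theorem~\ref{T3}(c) for $\psi$, $M$ and $\e$. We apply Proposition~\ref{P2} to each term of
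$$\wt Z-\Pi(|t|)=(\wt Z-Z_\eta)+(Z_\eta-M)^++\bigl(\min(Z_\eta,M)-\Pi(|t|)\bigr).$$
Only $|t|\asymp_\delta N$ occurs, and there $\La_{|t|}\sim\La_N$.

In the first term we move the convolution onto $\ph_k(h)w((t+h)/N)$, which bounds the $k$th local average by $O_\delta(\eta(k+1)(3/4)^kz(t))$. For the second term the local averages are $O_\delta((3/4)^kz(t))$, and they vanish unless $z(t)\gg\eta M$, so we can use Theorem~\ref{T3}(a). For the third we use $\log(1+x)\le x$. With $\B_N=\A_w(\Pi(|t|))$ we obtain, for large $N$,
\be\label{approx}
\D\bigl(\A_w(\wt Z)-\B_N\bigr)\ll_\delta\bigl(\eta^{2/3}+(\eta M)^{-1/12}+\e\bigr)N.
\ee
Choosing $\delta,\eta,M,\e$ in this order makes \eqref{cut} and \eqref{approx} arbitrarily small multiples of~$N$. By \eqref{subadd}, it remains to show that $N^{-1}\D(y\B_N)$ converges.

The matrix $\B_N$ is positive semidefinite, and its entries have the form
$$b_{m,n}=\frac{\sqrt{mn}}N\sum_\varrho w_\varrho\bigl(N\log(\varrho m/n)\bigr)$$
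with finitely many rationals $\varrho$ and Schwartz functions $w_\varrho$. The $\varrho$th term is $O((1+|\varrho m-n|)^{-2})$, so $\|\B_N\|$ is bounded by Schur's test. It therefore suffices to prove that $N^{-1}\operatorname{tr}\B_N^k$ converges for each~$k$.

Let $d$ be a common denominator of the $\varrho$. Expand the trace as a sum over closed paths $m_0,\dots,m_k=m_0$, writing $m_i=\varrho_im_{i-1}+e_i$ with $e_i\in d^{-1}\Z$. Each summand is $O(\prod(1+|e_i|)^{-2})$, so by dominated convergence we may fix the $\varrho_i$ and the $e_i$. The condition $m_k=m_0$ then holds for at most one $m_0$, or else identically. In the second case, integrality of the $m_i$ is a condition on $m_0$ modulo~$d^k$. The inequalities $1\le m_i\le N$ confine $x=m_0/N$ to a fixed interval, up to $O(1/N)$. The summand is bounded, and it equals a fixed continuous function of $x$ plus $o(1)$, uniformly for $x$ away from~0. So $N^{-1}$ times the sum converges as a Riemann sum.\qed

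\subsection{Proof of Proposition~\ref{P4}}
We first prove the following.

\begin{lemma}\label{L1}
Let $T$ be large and let $1\le r\le4\log\log\log T$ be an integer. Let $\mathcal V\subset\CC^N$ be a subspace on which $\int_T^{2T}|D_x'|^2\le r^2\int_T^{2T}|D_x|^2$. Then, on a subspace of $\mathcal V$ of codimension $O(re^{-r/2}T)$,
$$x^*\M_Nx\gg e^{-6r}\La_T\,T^{-2}\int_T^{2T}|D_x|^2.$$
\end{lemma}

\begin{proof}
Divide $[T,2T]$ into equal intervals $I$ of length $\eta\in[\frac1{4r},\frac1{2r}]$, and put $\mu_I=\min_I|D_x|$. Since $\int_I|D_x|^2\le2\eta\mu_I^2+2\eta^2\int_I|D_x'|^2$, we have $\sum\mu_I^2\gg\int_T^{2T}|D_x|^2$ on~$\mathcal V$.

Call $I$ bad if $\int_IZ<e^{-6r}\La_T$. Take $0\le\ph\le1$ supported in $[-\frac1{16},\frac1{16}]$ in Theorem~\ref{T3}(b). The middle half of a bad interval lies in the exceptional set, so there are $O(re^{-r/2}T)$ bad intervals. Require $D_x$ to vanish at the midpoint of each of them. Then $\mu_I=0$ for every bad $I$, and \eqref{mellin} gives $x^*\M_Nx\gg T^{-2}e^{-6r}\La_T\sum\mu_I^2$.
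\end{proof}

We will use the mean value theorem of Montgomery and Vaughan~\cite{MV},
$$\int_T^{2T}\Bigl|\sum a_mm^{-it}\Bigr|^2dt=\sum|a_m|^2\,(T+O(m)).$$
For (i), we may assume that $r$ is large. Let $T$ be a large constant times $N$, so that the error terms here are at most $T/2$. Let $\mathcal V$ consist of the vectors supported on $m>e^{-r/2}N$. The lemma applies and gives $x^*\M_Nx\gg e^{-13r/2}\La_N\|x\|^2$ on a subspace of $\CC^N$ of codimension $O(re^{-r/2}N)$. The min-max principle gives (i).

For (ii), take $T=N/H$. The matrix $K=N^{-2}\A(1_{[T,2T]})$ has trace $\gg T$ and norm $O(1)$. By Proposition~\ref{P2} we have $\D(yK)\ll T\sqrt y$ for $y\ge1$, so the eigenvalues of $K$ below $1/y$ have sum $O(T/\sqrt y)$. Taking $y$ to be a large constant, we find a space $\mathcal V$ of dimension $\gg T$ on which $\int_T^{2T}|D_x|^2\gg N^2\|x\|^2$. On the other hand, $\int_T^{2T}|D_x'|^2\ll N^2\|x\|^2$ for every $x$. The lemma, with $r$ a large constant, now yields $\gg N/H$ eigenvalues of $\M_N$ that are $\gg H^2\La_N$.\qed

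\section{Random walks below a curved barrier}\label{S4}

From now on $\a=1/10$. We collect here the facts of ballot type that we need. Let $\s_m=\xi_1+\dots+\xi_m$, where the $\xi_j$ are independent and centered, with variances bounded below and $\E e^{|\xi_j|}$ bounded above. Let $b_0\ge0$ and $|b_j-b_0|\le j^\a$, and let $\tau$ be the first $j\ge1$ with $\s_j>b_j$. Implied constants depend only on the two bounds for the increments.

\begin{lemma}\label{L2}
{\rm(i)} $\PP(\tau>m)\ll(1+b_0)/\sqrt{m+1}$.

{\rm(ii)} If $b_0$ exceeds a certain constant $A_0\ge1$, then $\PP(\tau>m)\gg1/\sqrt{m+1}$.

{\rm(iii)} If the $\xi_j$ have everywhere positive densities and their variances converge, then $\sqrt m\,\PP(\tau>m)$ has a finite limit.
\end{lemma}

\begin{proof}
Optional stopping gives $\E[-\s_m;\tau>m]=\E[\s_\tau;\tau\le m]$. Also $b_\tau<\s_\tau\le b_{\tau-1}+\xi_\tau$, and $|\xi_\tau|\le\tau^\a+\sum_j(|\xi_j|-j^\a)^+$, where the last sum has bounded expectation.

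Both $(-\s_m)^+$ and $1_{\tau>m}$ are decreasing functions of the increments, and $\E(-\s_m)^+\gg\sqrt m$ by a comparison of second and fourth moments. Harris's correlation inequality therefore gives
$$\sqrt m\,\PP(\tau>m)\ll\E[(-\s_m)^+;\tau>m]\ll1+b_0+\E\min(\tau,m)^\a.$$
Let $K=\max_{m\le m_1}\sqrt m\,\PP(\tau>m)$. Then $\E\min(\tau,m_1)^\a\ll1+K^{2\a}$, so $K\ll1+b_0+K^{2\a}$. This proves (i), and also $\E\tau^\a\ll(1+b_0)^{2\a}$.

For large $b_0$ we get $\E[b_0-\s_m;\tau>m]\ge b_0-\E\tau^\a\ge b_0/2$. Moreover
$$\E(b_0-\s_{\min(\tau,m)})^2\ll b_0^2+\E\min(\tau,m)\ll b_0^2+b_0\sqrt m\,.$$
The Cauchy--Schwarz inequality gives (ii).

For (iii) we use a theorem of Denisov, Sakhanenko and Wachtel \cite[Theorem 2]{DSW}. For continuous centered increments satisfying Lindeberg's condition, with $B_m^2=\operatorname{Var}\s_m$, $b_m=o(B_m)$ and $\PP(\tau>m)>0$ for all $m$, it states that
$$\PP(\tau>m)\sim\sqrt{2/\pi}\;\E[b_m-\s_m;\tau>m]/B_m\,.$$
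Here $b_m\PP(\tau>m)\to0$ by (i), and $\s_\tau$ is integrable by the bounds above. So the expectation on the right tends to $\E\s_\tau$.
\end{proof}

\section{Analytic properties of $X_\ph(t)$}\label{S5}

We now prove Theorem~\ref{T3}. The letter $n$ no longer denotes a matrix index. Instead we put
$$n=\lfloor\log\log T-200\log\log\log T\rfloor,\qquad P=\exp(e^n),\qquad Q=\sqrt T\,P^{-n^{100}},$$
so that $\log T\asymp n^{200}e^n$. Throughout, $h$ ranges over $[-1,1]$, and maxima are taken over this interval.

\subsection{Two probability spaces}
We consider a completely multiplicative function $f$ in two ways. Under $\PP_T$ we take $f(m)=\chi(m)m^{-it}$, where $t/T$ has the Fej\'er density $(1-\cos x)/\pi x^2$. Thus $\dens\ll\PP_T$. Under $\PP$ the values $f(p)$ for $p\nmid q$ are independent and uniform on the unit circle, and $f(p)=0$ for $p\mid q$.

A \emph{polynomial of length $y$} is a linear combination of terms $f(a)\overline{f(a')}$ with $a,a'\le y$. The Fourier transform of the Fej\'er density vanishes outside $(-1,1)$, so
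\be\label{orth}\E_T=\E\quad\text{on polynomials of length }T.\ee

Put $D_0=0$ and, for $k\ge1$,
$$D_k(h)=\sum_{\log p\le e^k}\frac{f(p)}{p^{1/2+ih}}\,,\qquad H_k(h)=\sum_{\log p\le e^k}\ \sum_{j\ge2}\frac1j\Bigl(\frac{f(p)}{p^{1/2+ih}}\Bigr)^j.$$
Then $F=\exp(D_n+H_n)$ is the Euler product over $p\le P$. Call an integer \emph{rough} if it has no prime factor $\le P$, and put
$$\mathcal R(h)=\sum_{a\le Q\text{ rough}}\frac{f(a)}{a^{1/2+ih}}\,,\qquad\rho=\E|\mathcal R(h)|^2=\sum_{a\le Q\text{ rough}}\frac1a\,.$$
The fundamental lemma of the sieve and Mertens' theorem give $\rho\sim c_1e^{-n}\log T\asymp n^{200}$ for a constant $c_1>0$. The usual parametrization of the solutions of $a_1a_2=a_3a_4$ by four factors gives $\E|\mathcal R|^4\le\rho^4$.

\begin{lemma}\label{L3}
{\rm(i)} For $1\le k\le n$ and $0\le y\le n^2$ we have $\PP_T(\max|D_k|>k+y)\ll(k+y)^{3/2}e^{-2y}$.

{\rm(ii)} We have $\PP_T(\max|H_n|>y)\ll e^{-cy^2}$ for some $c>0$. Also $\E_T\max|H_n-H_k|^2\to0$ as $k\to\infty$, uniformly for $n\ge k$.
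\end{lemma}

\begin{proof}
Let $\Sigma(h)=\sum_{p\le P}a_p(f(p)p^{-ih})^j$, where $j$ is 1 or 2. Suppose that $\sum|a_p|^2\le\s^2$ and $\sum|a_p\log p|^2\le\s_1^2$. By \eqref{orth}, $\E_T|\Sigma|^{2m}\le m!\,\s^{2m}$ for $m\le n^4$, and similarly for $\Sigma'$. Since $\max|\Sigma|^{2m}\le\int|\Sigma|^{2m}+2m\int|\Sigma|^{2m-1}|\Sigma'|$, H\"older's inequality gives
$$\E_T\max|\Sigma|^{2m}\ll m!\,\s^{2m-1}(\s+m\s_1).$$
For (i) we have $\s^2=k+O(1)$ and $\s_1\ll e^k$. Put $V=k+y$ and $m=\lceil V\rceil$. We may assume $V\ge\s^2$, and then the probability is $\ll V^{3/2}e^{k-V}(\s^2/V)^V\ll V^{3/2}e^{-2y}$.

For (ii), the terms of $H_n$ with $j\ge3$ are dominated by a convergent series. For the terms with $j=2$, both $\s$ and $\s_1$ are bounded, and they tend to zero when the sum is restricted to $\log p>e^k$. Take $m\asymp y^2$ and $m=1$, respectively. The range of $m$ suffices because $|H_n|\ll n$ always.
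\end{proof}

\subsection{Replacing $L(s)$ by a product}

\begin{proposition}\label{P5}
Let $\ph$ be a test function with $|\ph|\le1$ whose first three derivatives are at most $n$ in absolute value. Outside a set of density $O(n^{-5})$,
$$X_\ph(t)=2\int\ph(h)\,|F(h)\mathcal R(h)|^2\,dh+O(n^{-45}\log T).$$
\end{proposition}

\begin{proof}
Let $F_0$ be the part of the Dirichlet series of $F$ consisting of the integers with at most $n^3$ prime factors, counted with multiplicity. With $\tau=t+h$ we have
$$U(\tau):=F_0(h)\mathcal R(h)=\sum c_m\chi(m)\,m^{-1/2-i\tau},\qquad c_m\in\{0,1\}.$$
Here $c_m=0$ for $m>QP^{n^3}$, and $c_m=1$ for $m\le Q$ unless $\Omega(m)>n^3$. The sum of $1/m$ over these exceptions is $\ll(2/3)^{n^3}(\log T)^{3/2}\ll1$.

The approximate functional equation~\cite{La} reads
$$L(\tfrac12+i\tau)=U_1+e^{-2i\vartheta(\tau)}\overline{U_1}+O(\tau^{-1/5}),\qquad U_1=\sum_{m\le\sqrt{q\tau/2\pi}}\chi(m)m^{-1/2-i\tau},$$
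where $2\vartheta'(\tau)=\log(q\tau/2\pi)+O(1/\tau)$ and $\vartheta''\ll1/\tau$. Expand the square and integrate term by term over $[T-1,2T+1]$. This shows that $U_1-U$ has mean square $\ll1+\log(\sqrt T/Q)\ll n^{-100}\log T$, and that $U$ has mean square $\ll\log T$. Hence $Z$ has mean $\ll\log T$, and
$$Z=2|U|^2+2\re(e^{2i\vartheta}U^2)$$
up to an error whose absolute value has mean $O(n^{-50}\log T)$.

Write $U^2=\sum a_kk^{-1/2-i\tau}$, so that $|a_k|\le d(k)$. Linearizing $\vartheta$ gives
$$\Bigl|\int\ph(h)\,(e^{2i\vartheta}U^2)(t+h)\,dh\Bigr|=\Bigl|\sum_ka_kk^{-1/2-it}\,\widehat\ph(\log k-v)\Bigr|+O(T^{-1/3}),\qquad v=2\vartheta'(t).$$
Here $v$ stays in an interval of bounded length on which $v-\log k\ge e^n$ whenever $a_k\ne0$. So $\widehat\ph$ and $\widehat\ph\,'$ are $O(ne^{-3n})$ at the relevant points. By Sobolev's inequality in $v$ and the mean value theorem in $t$, the sum has mean square $\ll n^2e^{-6n}\log^4T\ll1$. Markov's inequality now gives the proposition with $F_0$ in place of~$F$.

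To pass to $F$, replace each $f(p)$ by $zf(p)$. On $|z|=5/4$ the Euler product is at most $\exp(\frac54|D_n|+O(n))$. Cauchy's estimate therefore gives $|F|^2-|F_0|^2\ll e^{-n^2}$ when $\max|D_n|\le2n$. This condition fails with density $O(e^{-n})$ by Lemma~\ref{L3}, and $\E_T|\mathcal R|^2=\rho$. So the replacement is harmless.
\end{proof}

\subsection{Barriers}
Fix an integer $0\le r\le5\log n$. For $j\ge1$ put $\eta_j(h)=2\re(D_j-D_{j-1})(h)$, and for $j\ge r$ put
$$W_j(h)=\prod_{r<i\le j}\frac{e^{\eta_i(h)}}{\E e^{\eta_i(h)}}\,.$$
Let $\QQ$ be the measure $W_n(h)\PP$. Under $\QQ$ the $\eta_j(h)$ with $r<j\le n$ are independent, with laws that depend neither on $h$ nor on~$T$. The moment generating function of $2\re f(p)p^{-1/2}$ is the Bessel function $I_0(2\theta/\sqrt p)$. By Mertens' theorem it follows that $\log\E e^{\eta_j}=1+O(e^{-j})$. It also follows that under $\QQ$ the mean $\mu_j$ and the variance of $\eta_j$ are both $2+O(e^{-j})$, and that its exponential moments of each fixed order are bounded. With $s_j(h)=\sum_{r<i\le j}(\eta_i(h)-\mu_i)$ we therefore have
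\be\label{Ws}W_j\asymp e^{s_j+j-r}.\ee

To smooth the barriers, we introduce independent centered Gaussian variables $\g_j$ of variance $j^{-4}$, independent of $f$, and put $\wt s_j=s_j+\sum_{r<i\le j}\g_i$. The sum $\sum|\g_j|$ has Gaussian tails. Under $\QQ$, with the $\g_j$ included, Lemma~\ref{L2} applies to the walk $\wt s$ started at any level.

A \emph{barrier} is a sequence $b=(b_j)_{j\ge r}$ with $1\le b_r\le n$ and $|b_i-b_j|\le|i-j|^\a$. For measurable $\ph$ supported in $[-1,1]$ with $|\ph|\le1$, define
$$G(h)=W_n(h)\,\PP_\g\bigl(\wt s_j(h)\le b_j\text{ for }r<j\le n\bigr),\qquad Y(\ph,b)=\frac{\sqrt n}\rho\int\ph\,G\,|\mathcal R|^2\,dh\,.$$
Thus $\E G(h)$ is the $\QQ$-probability that $\wt s$ stays below $b$. The next two propositions are the heart of the argument. The first says that $Y$ behaves in the same way on our two probability spaces. The second says that, for a receding barrier, $Y$ hardly depends on the large primes.

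\begin{proposition}\label{P6}
Let $Y=Y(\ph,b)$, and let $\Pi$ be a polynomial of length $P$. Then
$$\E_TY=\E Y+O(e^{-n}),\qquad\|Y-\Pi\|_{L^2(\PP_T)}=\|Y-\Pi\|_{L^2(\PP)}+O(e^{-n}).$$
\end{proposition}

\begin{proof}
Write $G(h)=\Phi(\xi)$, where $\xi=(\eta_j(h)-\mu_j)_{r<j\le n}$. Let $\Psi(x)$ be $e^{\sum x_j}$ times the indicator that the partial sums of $x$ stay below $b$. Then $0\le\Psi\le e^{2n}$, and $\Phi(x)$ is a constant of size $O(e^n)$ times $\E_\g[\Psi(x+\g)e^{-\sum\g_j}]$. Completing the square shows that $\Phi$ is the convolution of a function bounded by $e^{O(n)}$ with a product of Gaussian densities whose variances lie in $[n^{-4},1]$.

Multiply the Fourier transform of each density by a smooth cutoff equal to 1 on $[-n^4,n^4]$ and supported in $[-2n^4,2n^4]$. This changes the density by $O(e^{-n^4/3})$ in $L^1$. It therefore replaces $\Phi$, with uniform error $O(e^{-n^3})$, by a function $\Phi_1$ that is bounded by $e^{O(n)}$ and has spectrum in the cube $|u_j|\le2n^4$. By Bernstein's inequality, $\Phi_1(\xi)$ differs from its Taylor polynomial $G^*$ of degree less than $K$ by at most
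$$e^{O(n)}\bigl(2n^{9/2}\|\xi\|_2\bigr)^K/K!\,.$$
Take $K=n^{11}$. The polynomial $\|\xi\|_2^{2K}|\mathcal R|^4$ has length $P^{2K}Q^2\le T$. By \eqref{orth} and independence, its expectation on either space is at most $(CKn)^K\rho^4$. Consequently $(G-G^*)|\mathcal R|^2$ has $L^2$ norm $O(e^{-n^2})$ on both spaces, uniformly in~$h$.

Replacing $G$ by $G^*$ thus changes $Y$ by $O(e^{-n})$ in both $L^2$ norms. The result is a polynomial $Y^*$ of length $P^KQ$, and \eqref{orth} applies to $Y^*$ and to $|Y^*-\Pi|^2$.
\end{proof}

For $r\le j\le n$, let $G_j(h)$ be the conditional expectation of $G(h)$ under $\PP$, given the $f(p)$ occurring in~$D_j$. For $x\le b_j$ put
$$V_j(x)=\QQ\bigl(x+\wt s_i-\wt s_j\le b_i\text{ for }j<i\le n\bigr),$$
and put $V_j(x)=0$ for $x>b_j$. Then
\be\label{Gj}
G_j=W_j\,\E_\g\Bigl[V_j(\wt s_j)\prod_{r<i<j}1_{\wt s_i\le b_i}\Bigr],\qquad V_j(x)\ll\frac{1+|b_j-x|}{\sqrt{n-j+1}}\,,
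\ee
the second statement being Lemma~\ref{L2}(i). In particular $G_r$ is a constant.

\begin{proposition}\label{P7}
Suppose that $b_j\le B-(j-r)^\a$ for all $j$. For $r\le k\le n$,
$$\E\Bigl|Y(\ph,b)-\sqrt n\int\ph\,G_k\,dh\Bigr|^2\ll_B e^{-r}\Bigl(e^{-n^\a/2}+\sum_{j>k}j^{15}e^{-(j-r)^\a}\Bigr).$$
\end{proposition}

\begin{proof}
The difference is a sum of orthogonal martingale increments: one for each level $k<j\le n$, and a last one for the primes greater than~$P$.

\emph{Level $j$.} Condition on the earlier levels. By \eqref{Gj} we can write $G_j(h)=\Phi_h(\eta_j(h))$. Derivatives of the factor $V_j$ can be put on the density of $\g_j$, so
$$|\Phi_h^{(i)}(y)|\ll j^6e^{2|y|}N(h)\qquad(0\le i\le3),$$
where
$$N(h)=\frac{W_{j-1}(h)}{\sqrt{n-j+1}}\;\E_\g\bigl[(1+b_{j-1}-\wt s_{j-1})\,1_{\wt s_{j-1}\le b_{j-1}}\bigr].$$
The function $(1+x)e^{-x}$ is bounded for $x\ge0$, so \eqref{Ws} gives the pointwise bound
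$$N(h)\ll_B e^{j-r-(j-r)^\a}(n-j+1)^{-1/2}.$$
Passing to $\QQ$ gives $\E N(h)\ll_B j\,(n-j+1)^{-1/2}$. Therefore
\be\label{N2}\E N(h)^2\ll_B j\,e^{j-r-(j-r)^\a}/(n-j+1).\ee

The prime number theorem and partial summation give
$$\operatorname{Cov}(\eta_j(h),\eta_j(h'))=2\sum_p\frac{\cos((h-h')\log p)}p\ll\min\Bigl(1,\frac{e^{-j}}{|h-h'|}\Bigr)=:\omega\,,$$
where $p$ runs over the primes of level $j$ not dividing~$q$. Note that $\omega\gg e^{-j}$.

Now replace these $f(p)$, one at a time, by standard complex Gaussians (Lindeberg's method). The first two moments agree, and all the intermediate sums have bounded exponential moments. So Taylor's formula shows that the covariance of $\Phi_h(\eta_j(h))$ and $\Phi_{h'}(\eta_j(h'))$ changes by
$$O\Bigl(j^{12}N(h)N(h')\sum_pp^{-3/2}\Bigr)=O\bigl(j^{12}N(h)N(h')e^{-j}\bigr).$$
For a Gaussian pair, interpolating the correlation expresses this covariance as the covariance of the pair times an average of $\Phi_h'\Phi_{h'}'$. In all, the conditional covariance of $G_j(h)$ and $G_j(h')$ is $O(j^{12}N(h)N(h')\omega)$. Since $\int\omega\,dh'\ll je^{-j}$ and $n\le j(n-j+1)$, we deduce from \eqref{N2} that
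$$n\,\E\Bigl|\int\ph\,(G_j-G_{j-1})\,dh\Bigr|^2\ll_B j^{15}e^{-r-(j-r)^\a}.$$

\emph{The last increment.} Condition on all $p\le P$, and put $g=\ph G$. We have
$$|\mathcal R(h)|^2-\rho=\sum\rho_{a,a'}\frac{f(a)\overline{f(a')}}{\sqrt{aa'}}\,(a/a')^{-ih},\qquad0\le\rho_{a,a'}\le\rho\,,$$
summed over coprime rough $a,a'\le Q$, not both equal to~1. These monomials in $f$ are orthonormal. Hence the conditional variance of $\rho^{-1}\int g|\mathcal R|^2$ is at most
$$\sum|\widehat g(\log(a/a'))|^2/aa'.$$
The larger of $a$ and $a'$ exceeds $P$. The upper bound sieve shows that there are $O(ye^{-n})$ rough numbers up to any $y\ge P$. So the pairs with $\log(a/a')$ in a given unit interval have $\sum1/aa'\ll\rho e^{-n}$.

Since $g$ is supported in $[-1,1]$, Sobolev's inequality and Plancherel's theorem give $\sum_{l\in\Z}\max_{[l,l+1]}|\widehat g|^2\ll\int G^2$. Finally, $\E G\le1$, and $G\ll_B e^{n-r-(n-r)^\a}$ by \eqref{Ws}. The last increment therefore contributes $\ll_B n\rho\,e^{-r-(n-r)^\a}\ll e^{-r-n^\a/2}$.
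\end{proof}

\subsection{Proof of Theorem~\ref{T3}}
We may scale $\ph$ so that $0\le\ph\le1$. Except in part (b), we take $r=0$. Define the random measure
$$d\mathfrak m(h)=\sqrt n\,\rho^{-1}\,W_n(h)\,|\mathcal R(h)|^2\,dh\qquad(r=0)$$
on $[-1,1]$. We have $\E e^{2\re D_n}\sim c_2e^n$ with $c_2>0$, as well as $\rho\sim c_1e^{-n}\log T$ and $n\sim\log\log T$. Proposition~\ref{P5} therefore says that, outside a set of density $O(n^{-5})$,
\be\label{main}
X_\ph/\La_T=c_T\int\ph\,e^{2\re H_n}\,d\mathfrak m+O(n^{-44}),\qquad c_T\to2c_1c_2>0\,.
\ee

\smallskip\noindent\emph{Part} (a). For large $A\le n$ let $u$ be the barrier $u_j=A+j^\a$. Let $\mathcal E_A$ be the event that $s_j(h)\le A/2+j^\a$ for all $h$ and all $j\le n$. Since $s_j\le2|D_j|-2j+O(1)$, Lemma~\ref{L3}(i) shows that $\mathcal E_A$ fails with $\PP_T$-probability $O(e^{-A/4})$. On $\mathcal E_A$ we have
\be\label{remove}(1-O(e^{-A}))\,W_n(h)\le G(h)\le W_n(h)\qquad\text{for all }h.\ee
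Write 1 for the indicator of $[-1,1]$. Proposition~\ref{P6} and Lemma~\ref{L2}(i) give $\E_TY(1,u)\ll A$. Taking $A=4\log\l$, we get
\be\label{tight}\PP_T\bigl(\mathfrak m([-1,1])>\l\bigr)\ll(\log\l)/\l\qquad(2\le\l\le n^2).\ee
Together with \eqref{main} and Lemma~\ref{L3}(ii), this proves (a) for $\l\le n^2$. For $\l>n^2$ we use the fact that $Z$ has mean $O(\log T)$, which bounds the density by $O(\sqrt n/\l)=O(\l^{-3/4})$.

\smallskip\noindent\emph{Part} (b). We may assume that $r$ is large. Note that $r\le5\log n$, and that Proposition~\ref{P5} applies to $\ph(r\cdot)$. Start the walk at level $r$, with the barrier $b_j=A_0+1-(j-r)^\a$, and let $Y=Y(\ph(r\cdot),b)$.

Lemma~\ref{L2}(ii) gives $\E Y\gg1/r$. Proposition~\ref{P7} with $k=r$ gives $\operatorname{Var}Y\ll r^{15}e^{-r}$. By Proposition~\ref{P6} and Chebyshev's inequality, $Y\gg1/r$ outside an event of $\PP_T$-probability $O(r^{17}e^{-r})$. By Lemma~\ref{L3}, we also have $\max|D_r|\le2r$ and $\max|H_n|\le r/4$ outside an event of probability $O(e^{-r})$.

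On the remaining event, the factor $e^{2\re D_r}/\E e^{2\re D_r}$ coming from the first $r$ levels is $\gg e^{-5r}$. The integral in \eqref{main} is therefore $\gg e^{-11r/2}Y\gg r^{-1}e^{-11r/2}$. Since $e^{-6r}\ge n^{-30}$ and $n^{-5}\le e^{-r}$, this proves (b).

\smallskip\noindent\emph{Part} (c). Call a family of random variables, indexed by $T$, \emph{approximable} if for every $\e>0$ there is a fixed polynomial that is within $\e$ of it with $\PP_T$-probability at least $1-\e$, for all large~$T$. We first show that $\int\psi\,d\mathfrak m$ is approximable for every fixed continuous $\psi$ on $[-1,1]$ with $|\psi|\le1$.

By \eqref{remove} and \eqref{tight}, we may replace $\int\psi\,d\mathfrak m$ by $Y(\psi,u)$, with $A$ large and fixed. We next lower the barrier to $b_j=\min(u_j,B-j^\a)$, where $B$ is much larger than~$A$. Pointwise,
$$|Y(\psi,u)-Y(\psi,b)|\le Y(1,u)-Y(1,b).$$
By Proposition~\ref{P6}, the right side has $\PP_T$-mean $2\sqrt n\,p_n+o(1)$, where $p_n$ is the $\QQ$-probability that $\wt s$ stays below $u$ but not below~$b$. Such a path has $-j^\a<\wt s_j\le u_j$ for some $j>J:=((B-A)/2)^{1/\a}$.

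For a given $j$, divide the first $j$ increments into three nearly equal groups.
\begin{itemize}
\item The first group stays below $u$. By Lemma~\ref{L2}(i), this has probability $O_A(j^{-1/2})$.
\item The third group, read backwards and with reversed signs, stays below $A+2j^\a$. By the same lemma, this has probability $O_A(j^{\a-1/2})$.
\item Given these two groups, the sum of the middle one lies in a prescribed interval of length $A+2j^\a$. By the Berry--Esseen theorem, this has probability $O_A(j^{\a-1/2})$.
\end{itemize}
After time $j$, the walk stays below $u$ with conditional probability $O_A(j^\a(n-j+1)^{-1/2})$. Hence
$$\sqrt n\,p_n\ll_A\sqrt n\sum_{J<j\le n}\frac{j^{3\a-3/2}}{\sqrt{n-j+1}}\ll J^{-1/5}.$$
So for large fixed $B$ we may replace $Y(\psi,u)$ by $Y(\psi,b)$.

By Proposition~\ref{P7}, for large fixed $k$ this variable is as close as we wish in $L^2(\PP)$ to $\sqrt n\int\psi\,G_k$. By Lemma~\ref{L2}(iii), $\sqrt n\,V_k(x)$ converges for each $x$ as $n\to\infty$. The bound in \eqref{Gj} and dominated convergence then show that $\sqrt n\int\psi\,G_k$ converges in $L^2(\PP)$. Its limit is a bounded function of the finitely many $f(p)$ with $\log p\le e^k$, and can be approximated in $L^2(\PP)$ by a polynomial. Proposition~\ref{P6} transfers the resulting approximation of $Y(\psi,b)$ to $L^2(\PP_T)$. This proves the claim.

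By Lemma~\ref{L3}(ii) and \eqref{tight}, we may replace $H_n$ in \eqref{main} by $H_k$, for a large fixed~$k$. The function $e^{2\re H_k(h)}$ is a uniform limit of finite sums $\sum_i\Pi_i(f)h^i$ with polynomials $\Pi_i$. Hence $c_T\int\ph\,e^{2\re H_n}d\mathfrak m$ is approximable. By \eqref{main}, there is then a fixed real polynomial $\Pi_0$ that is arbitrarily close to $X_\ph/\La_T$ outside a set of arbitrarily small density, for all large~$T$.

Finally, $\min(\Pi_0^+,M)$ is a continuous function on a finite-dimensional torus, so it is a uniform limit of polynomials with values in $[0,M+1]$. On substituting $f(p)=\chi(p)p^{-it}$, such a polynomial takes the form required in~(c).\qed

\section{What the spectrum does not see}

Theorem~\ref{T1} gives the same asymptotic formula for both determinants of Lewis and Zagier. Their quotient $R(N)$, which carries the information about the zeros, is at most polynomially large and disappears on taking $N$th roots. The bulk of the spectrum is governed instead by the size of $L(s)$ at height comparable to~$N$.

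The proof of Proposition~\ref{P3} describes $\nu$ as a limit of spectral measures of matrices concentrated along the rational rays $n/m=\varrho$. We have not found a closed formula for $\nu$ or for $\kappa$, and it would be interesting to know whether the modular properties of the entries discovered in~\cite{LZ} can supply one.

\end{document}
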